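# Neighborly and generally neighborly embeddings of minimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A manifold in $\mathbb R^p$ is generally $k$-neighborly if its generic finite subsets are vertex sets of $k$-neighborly polytopes. Leroux and Rademacher proved that a $d$-dimensional algebraic variety with this property requires $p\ge 2k+d-1$, and they conjectured the same bound for all embedded $d$-manifolds. We prove the conjecture, with no smoothness assumption, and determine the cases of equality. For $k\ge2$ these are the pieces of cones over curves of order $2k$ and, when $k=2$, over the Veronese surface. As a consequence, we list all connected manifolds of dimension at least two on which $j$-facets can be counted exactly. Additionally, we construct $k$-neighborly embeddings of $\mathbb R^d$, in the stronger sense of Perles, in dimension $4kd$. This is optimal up to a factor of four.

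## 1 Introduction

A $j$-facet of a set of $n$ points in general linear position in $\mathbb R^p$ is an oriented hyperplane spanned by $p$ of the points with exactly $j$ points on its positive side. Estimating the number of $j$-facets is a version of the $k$-set problem (see the survey [18]). The number usually depends on the positions of the points, but on some manifolds it depends only on $n$ and $j$. Lee [12] and Ardila [3] found this for the paraboloid in $\mathbb R^3$, whose plane sections correspond to circles. Leroux and Rademacher [13] found it for the Veronese surface in $\mathbb R^5$, whose hyperplane sections correspond to conics.

In both examples, generic finite subsets are neighborly. This led Leroux and Rademacher to ask for the least $p=p_g(k,d)$ such that $\mathbb R^d$ has a *generally $k$-neighborly* embedding in $\mathbb R^p$. Using the map
$$x\mapsto(x_1,x_1^2,\dots,x_1^{2k},x_2,\dots,x_d)\tag{1.1}$$
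they showed that $p_g(k,d)\le 2k+d-1$, and they conjectured that equality holds. Their main theorem is the matching lower bound for algebraic varieties. The conjecture was left open even for analytic manifolds, and we know of no later progress on it.

An older question of Perles requires every $k$ points of the manifold to be its exact intersection with a supporting hyperplane. For the least possible dimension $p(k,d)$, the best general bounds we know of are $k(d+1)\le p(k,d)\le 2k(k-1)d$ for $k\ge2$, due to Kalai and Wigderson [9]. Vassiliev [17] proved lower bounds for a stable variant.

### Our contributions:

- **Minimal dimension.** We prove that $p_g(k,d)=2k+d-1$ for all $k,d\ge1$ (Theorem 3.1). The lower bound follows from a statement about arbitrary sets: a weakly $k$-neighborly subset of $\mathbb R^p$ is covered by countably many hyperplanes or has Hausdorff dimension at most $p-2k+1$ (Theorem 3.2).

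- **The case of equality.** We find all connected generally $k$-neighborly $d$-manifolds in $\mathbb R^{2k+d-1}$ (Theorem 4.2). For $k\ge2$, each lies in a cone over a curve, as in (1.1), or in a cone over the Veronese surface.

- **Exact count.** We show that neighborliness is necessary for exact counting (Proposition 5.2). Hence exact counting is impossible on manifolds of dimension $d\ge3$. For $d=2$ it occurs only on convex surfaces, on cones over curves of order $2k$, and on the Veronese surface (Theorem 5.3).

- **Perles' problem.** We show that $p(k,d)\le4kd$ (Theorem 6.1), and so $p(k,d)=\Theta(kd)$.

The first two results have classical counterparts for secant varieties: Palatini's lemma, and the classification of its extremal cases going back to Severi (see [1, 14]). These suggested Lemma 3.3 and the form of Theorem 4.2. Their proofs use tangent spaces, which we replace by cones of nonnegative functions. A different characterization of the Veronese surface among topological embeddings is due to Kuiper and Pohl [11].

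**Outline of the paper.** Section 2 collects definitions and standard facts. Section 3 proves the conjecture and Section 4 treats equality. Section 5 applies these results to exact counting. Section 6, which is independent of Sections 3–5, concerns Perles' problem. Section 7 lists what remains open.

## 2 Preliminaries

### 2.1 Manifolds and thin sets

A *$d$-manifold in $\mathbb R^p$*, with $d\ge1$, is a nonempty subset that is locally homeomorphic to $\mathbb R^d$. We use invariance of domain and two further facts from [8, Chapters IV and VII]. A $d$-manifold has Hausdorff dimension at least $d$. A connected $d$-manifold stays connected after a closed set of topological dimension at most $d-2$ is removed.

**Definition 2.1.** A set is *thin* if it is contained in a countable union of hyperplanes. A manifold is *locally non-degenerate* if none of its nonempty open subsets lies in a hyperplane.

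A thin set meets a locally non-degenerate manifold in a meager subset. By Baire's theorem, such a manifold is not thin.

We write $\mathcal A$ for the $(p+1)$-dimensional space of affine functions on $\mathbb R^p$, with any norm.

### 2.2 Neighborly point sets

**Definition 2.2.** A finite set $S\subset\mathbb R^p$ is *$k$-neighborly* if for each $A\subset S$ with $|A|\le k$ some $f\in\mathcal A$ vanishes on $A$ and is positive on $S\setminus A$. It is *neighborly* if it is $\lfloor p/2\rfloor$-neighborly.

A set is in *general linear position* if any $p+1$ or fewer of its points are affinely independent. Then any $p+2$ of its points have a unique affine dependence up to scale, and the signs of the coefficients split them into two *Radon parts*. The following facts are standard (see [7, Chapter 7]).

- **(R1)** A set of at least $p+2$ points in general linear position is $k$-neighborly if and only if all Radon parts of its $(p+2)$-subsets have more than $k$ points.
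- **(R2)** If all $(p+1)$-term subsequences of a sequence of $p+2$ points have the same nonzero orientation, then the signs alternate, by Cramer's rule. The Radon parts then have sizes $\lfloor p/2\rfloor+1$ and $\lceil p/2\rceil+1$.

A *curve of order $n$* is a subset of $\mathbb R^n$, homeomorphic to a line or a circle, that meets each hyperplane in at most $n$ points. By continuity, all $(n+1)$-tuples listed in order along an arc of it have the same orientation. So its finite subsets are neighborly, by (R1) and (R2).

### 2.3 Generally and weakly neighborly sets

**Definition 2.3** ([13]). A manifold $M\subset\mathbb R^p$ is *generally $k$-neighborly* if, for every $n$, the $k$-neighborly configurations of $n$ distinct points contain an open dense subset of $M^n$. It is *generally neighborly* if this holds for $k=\lfloor p/2\rfloor$. An embedding has these properties if its image does. A set $S\subset\mathbb R^p$ is *weakly $k$-neighborly* if any $k$ or fewer points of $S$ are zeros of a nonzero $f\in\mathcal A$ that is nonnegative on $S$.

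The first part of the next proposition is from [13]. We include a short proof.

**Proposition 2.4.** *A generally $k$-neighborly manifold is weakly $k$-neighborly. The converse holds for locally non-degenerate manifolds.*

*Proof.* Let $a_1,\dots,a_k\in M$, and let $y_1,y_2,\dots$ be dense in $M$. For each $n$ choose a $k$-neighborly configuration within $1/n$ of $(a_1,\dots,a_k,y_1,\dots,y_n)$. Choose $f_n\in\mathcal A$ of norm one that vanishes at its first $k$ points and is positive at the others. Any limit point of $(f_n)$ is nonzero, vanishes at the $a_i$, and is nonnegative on $M$.

For the converse, local non-degeneracy makes the configurations in general linear position open and dense. Let $A$ consist of at most $k$ points of such a configuration. A supporting hyperplane of $M$ through $A$ meets the configuration in the vertex set of a face that is a simplex. So $A$ also spans a face. ∎

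## 3 The minimal dimension

**Theorem 3.1.** *Let $k\ge1$ and let $M\subset\mathbb R^p$ be a generally $k$-neighborly $d$-manifold. Then $p\ge2k+d-1$, and if equality holds, $M$ is locally non-degenerate. Consequently $p_g(k,d)=2k+d-1$.*

This contains the theorem of [13] on varieties, since the smooth real points of a variety form a manifold. We deduce it from the following.

**Theorem 3.2.** *Let $k\ge1$ and let $S\subset\mathbb R^p$ be weakly $k$-neighborly and not thin. Then $p\ge 2k$, and $S$ is covered by countably many Lipschitz images of $\mathbb R^{p-2k+1}$. In particular, its Hausdorff dimension is at most $p-2k+1$.*

Some hypothesis like "not thin" is needed, because a hyperplane is weakly $k$-neighborly for every $k$.

### 3.1 Cones of nonnegative functions

Fix $S\subset\mathbb R^p$, and let $P\subset\mathcal A$ be the cone of functions that are nonnegative on $S$. For a convex cone $F\subset P$ and $A\subset S$, put
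$$F(A)=\{f\in F: f=0\text{ on }A\}.$$
We write $F(x)$ for $F(\{x\})$, and similarly for pairs. The dimension of a cone is that of its linear span. Call $F$ *$k$-supporting* if $F(A)\ne\{0\}$ whenever $|A|\le k$. Thus $S$ is weakly $k$-neighborly exactly when $P$ is $k$-supporting.

The key observation is that a typical zero costs two dimensions.

**Lemma 3.3.** *For each convex cone $F\subset P$ there is a thin set $N$ such that $\dim F(x)\le\max\{\dim F-2,0\}$ for all $x\in S\setminus N$.*

*Proof.* Let $m=\dim F$. We may assume $m\ge1$. Choose a nonzero $f\in F$ and put its zero set in $N$. For $x\in S$ with $f(x)\ne0$, evaluation at $x$ is a nonzero linear functional on $\operatorname{span}F$ that is nonnegative on $F$. Hence $\dim F(x)\le m-1$, which settles the case $m=1$.

Let $m\ge2$. If $\dim F(x)=m-1$, then $F(x)$ is a facet of $F$. There are only countably many facets. Indeed, fix $f_0$ in the relative interior of $F$. As $G$ ranges over the facets, the sets
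$$\{(1-t)f_0+tg:\ 0<t<1,\ g\in\operatorname{relint}G\}$$
are pairwise disjoint nonempty open subsets of $\operatorname{span}F$. Choose a nonzero function in each facet and add its zero set to $N$. Then $F(x)$ is not a facet for any $x\in S\setminus N$. ∎

**Lemma 3.4.** *If $S$ is not thin and $F\subset P$ is a $k$-supporting convex cone, then*
$$\dim F(A)\ge2(k-|A|)+1\qquad\text{for all }A\subset S\text{ with }|A|\le k.$$

*Proof.* We use downward induction on $|A|$. The case $|A|=k$ is the hypothesis. If $|A|<k$, choose $x\in S\setminus A$ outside the thin set that Lemma 3.3 gives for $F(A)$. Then
$$1\le 2(k-|A|)-1\le\dim F(A\cup\{x\})\le\max\{\dim F(A)-2,0\}.\qquad∎$$

The next lemma is a form of a theorem of Anderson and Klee [2]. We recall its standard proof (see [15, Section 2.2]).

**Lemma 3.5.** *For $1\le r\le p$, the set $\{x\in S:\dim P(x)\ge r\}$ is covered by countably many Lipschitz images of $\mathbb R^{p-r}$.*

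*Proof.* The nearest-point map $\pi$ onto the closed convex hull of $S$ is Lipschitz. For $f\in P(x)$ we have $\pi(x-\nabla f)=x$, and $f\mapsto\nabla f$ is injective on functions vanishing at $x$. So if $\dim P(x)\ge r$, then $\pi^{-1}(x)$ contains an $r$-dimensional convex set. This set meets one of the countably many $(p-r)$-flats $L$ obtained by giving rational values to $r$ of the coordinates. Thus $x\in\pi(L)$. ∎

### 3.2 Proof of the lower bound

*Proof of Theorem 3.2.* Lemma 3.4 gives $p+1\ge\dim P\ge2k+1$, and $\dim P(x)\ge2k-1$ for every $x\in S$. Apply Lemma 3.5 with $r=2k-1$. ∎

*Proof of Theorem 3.1.* Choose a nonempty open set $O\subset M$ whose affine hull has the least possible dimension $q$. As a subset of its affine hull, $O$ is locally non-degenerate and generally $k$-neighborly. It is therefore not thin there, and it is weakly $k$-neighborly there by Proposition 2.4. Theorem 3.2 gives
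$$d\le q-2k+1\le p-2k+1.$$
If $p=2k+d-1$, then $q=p$, so $M$ is locally non-degenerate. The upper bound on $p_g(k,d)$ is given by (1.1). ∎

## 4 The case of equality

For $k=1$, Theorem 3.1 and Proposition 2.4 already give the answer. A $d$-manifold in $\mathbb R^{d+1}$ is generally $1$-neighborly exactly when it is locally non-degenerate and lies on the boundary of its convex hull. For larger $k$ the condition is much more rigid.

**Definition 4.1.** A set $M\subset\mathbb R^p$ *lies in a cone over* $C\subset\mathbb R^n$ if there are linearly independent $g,u_1,\dots,u_n\in\mathcal A$ such that, for every $x\in M$, the vector $(g(x),u_1(x),\dots,u_n(x))$ is a nonnegative multiple of $(1,c)$ for some $c\in C$.

Projectively, this is a cone with a vertex of dimension $p-n-1$, which may be at infinity and is empty if $p=n$. The *Veronese surface* is the set $\{vv^T:v\in\mathbb R^3,\ |v|=1\}$ in the $5$-dimensional affine space of symmetric matrices of trace one.

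**Theorem 4.2.** *Let $k\ge2$ and $p=2k+d-1$. A connected $d$-manifold $M\subset\mathbb R^p$ is generally $k$-neighborly if and only if*

*(a) $M$ lies in a cone over a curve of order $2k$, or*

*(b) $k=2$ and $M$ lies in a cone over the Veronese surface.*

In Sections 4.1–4.3 we assume that $k$ and $p$ are as in the theorem and that $M$ is connected and generally $k$-neighborly. Then $M$ is locally non-degenerate and weakly $k$-neighborly. We use the notation of Section 3.1 with $S=M$, and put $W(A)=\operatorname{span}P(A)$.

### 4.1 A generic dense subset

**Lemma 4.3.** *There is a dense subset $D=\{z_1,z_2,\dots\}$ of $M$, in general linear position, such that $\dim P(A)=\max\{2(k-|A|)+1,0\}$ for every nonempty finite $A\subset D$.*

*Proof.* By Lemma 3.5, the set $E=\{x\in M:\dim P(x)\ge2k\}$ is covered by countably many compact sets of Hausdorff dimension at most $d-1$. So $E$ is meager in $M$.

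By Baire's theorem we can choose $z_n$ in the $n$th member of a countable base of $M$, avoiding three things: the set $E$, the proper flats spanned by earlier points, and the thin sets that Lemma 3.3 gives for the cones $P(A)$ with $A\subset\{z_1,\dots,z_{n-1}\}$. Adding the points of a finite set $A\subset D$ in order gives the upper bound on $\dim P(A)$. Lemma 3.4 gives the lower bound. ∎

For each $k$-subset $A\subset D$, let $f_A$ generate the ray $P(A)$. Since $P(A\cup\{z\})=\{0\}$ for $z\in D\setminus A$,
$$f_A>0\quad\text{on }D\setminus A.\tag{4.1}$$

**Lemma 4.4.** *Let $1\le j\le k$, and let $B,T\subset D$ be disjoint with $|B|=k-j$ and $|T|=2j+1$. The restrictions to $T$ of the functions $f_{B\cup A}$, where $A\subset T$ and $|A|=j$, span $\mathbb R^T$.*

*Proof.* Suppose that a nonzero $\lambda\in\mathbb R^T$ is orthogonal to all of them. After a change of sign, $\lambda$ has a positive entry and at most $j$ negative entries. Choose $A$ to contain all negative entries and to omit a positive one. Then $\sum_{x\in T}\lambda_xf_{B\cup A}(x)>0$ by (4.1), a contradiction. ∎

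Put $U=\sum_{z\in D}W(z)$. Since $\dim W(z)=2k-1$, the case $j=k-1$ of Lemma 4.4 gives
$$W(z)=\sum_{x\in T}W(z,x)\qquad\text{for }z\in D,\ T\subset D\setminus\{z\},\ |T|\ge2k-1.\tag{4.2}$$
The case $j=k$ shows that
$$\text{functions in }U\text{ take arbitrary values on any }2k+1\text{ points of }D.\tag{4.3}$$

**Proposition 4.5.** *Either $\dim U=2k+1$, or $k=2$ and $\dim U=6$.*

*Proof.* By (4.3), $\dim U\ge2k+1$. By (4.2), $U=\sum_{x\in T}W(x)$ for any $T\subset D$ with $|T|\ge2k-1$. For distinct $x,y\in D$, both $W(x)$ and $W(y)$ contain $W(x,y)$, so
$$\dim(W(x)+W(y))\le2(2k-1)-(2k-3)=2k+1.$$
If $k=2$, take $T=\{x,y,z\}$. The $3$-dimensional space $W(z)$ shares the independent functions $f_{\{x,z\}}$ and $f_{\{y,z\}}$ with $W(x)+W(y)$. So $\dim U\le6$.

Let $k\ge3$. Call a triple $x,y,z$, listed in the order of $D$, *good* if $W(z)=W(z,x)+W(z,y)$. By Ramsey's theorem, $D$ has an infinite subset in which all triples are good or none is. In the first case, let $x,y$ be its first two points. Then $W(z)\subset W(x)+W(y)$ for all its points $z$, so $U=W(x)+W(y)$ and we are done.

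In the second case, take a point $z$ of the subset and a set $T$ of $p+2k-1$ earlier points of the subset. The spaces $L_x=W(z,x)$, for $x\in T$, have dimension $2k-3$ and are distinct by (4.1). Any two span a proper subspace of $W(z)$, so they intersect in dimension $2k-4>0$.

Fix distinct $x,y\in T$ and a nonzero $f\in L_x\cap L_y$. As $D$ is in general linear position, at least $2k-1$ points $w\in T$ satisfy $f(w)\ne0$, and hence $f\notin L_w$. For such $w$, the hyperplanes $L_w\cap L_x$ and $L_w\cap L_y$ of $L_w$ are distinct, since otherwise both would equal $L_x\cap L_y$. Thus $L_w\subset L_x+L_y$. Now (4.2) gives $W(z)=L_x+L_y$, a contradiction. ∎

### 4.2 Cones over curves

In this subsection $\dim U=2k+1$, and we put $n=2k$. The closed cone $F=P\cap U$ spans $U$, and $F(A)=P(A)$ for nonempty $A\subset D$. It is $k$-supporting on $M$: approximate $k$ given points by $k$-subsets $A\subset D$ and take a limit point of the functions $f_A/\|f_A\|$.

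Choose $g$ in the relative interior of $F$. Every function in $U$ vanishes at the zeros of $g$ on $M$. So the complement in $M$ of $Y=\{x\in M:g(x)>0\}$ is empty or lies in a flat of dimension $d-2$. Hence $Y$ is connected. It contains $D$ by (4.3).

Choose a basis $g,u_1,\dots,u_n$ of $U$ and extend it by $v_1,\dots,v_{d-1}$ to a basis of $\mathcal A$. On $Y$ define
$$\psi=(u_1/g,\dots,u_n/g),\qquad\eta=(v_1/g,\dots,v_{d-1}/g).$$
The pair $(\psi,\eta)$ is the restriction of a projective transformation, so it is injective. By local non-degeneracy, $\psi$ maps no nonempty open set into a hyperplane. The manifold $M$ lies in a cone over $C=\psi(Y)$, and it remains to identify $C$.

**Lemma 4.6.** *If $y\in Y$, $I\subset D$, $|I|\le n$ and $\psi(y)\in\operatorname{aff}\psi(I)$, then $\psi(y)\in\psi(I)$.*

*Proof.* Take $I$ minimal. Then $u(y)=\sum_{z\in I}\lambda_zu(z)$ for all $u\in U$, with all $\lambda_z\ne0$. Split $I$ into $I^+$ and $I^-$ by the sign of $\lambda_z$, and put $B=I^-\cup\{y\}$. Since $g(y)>0$, the set $I^+$ is nonempty.

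A function in $F$ that vanishes on $I^+$ or on $B$ vanishes on $I$. That is, $F(I^+)=F(I)\supset F(B)$. If $|I^+|\le k$, then Lemma 4.3 forces $I^+=I$. Otherwise $|I^-|\le k-1$. In both cases $|B|\le k$, so Lemma 3.4 gives
$$1\le2(k-|B|)+1\le\dim F(I).$$
By Lemma 4.3, $|I|\le|B|\le|I^-|+1$. Hence $|I^+|=1\le k$, and so $I=I^+$ is a single point. ∎

**Proposition 4.7.** *The set $C$ is a curve of order $2k$.*

*Proof.* We prove the following statement by induction on $j$.

> $(\mathrm S_j)$ Any $n+1$ distinct points of $C$, at most $j$ of which are outside $\psi(D)$, are affinely independent.

Statement $(\mathrm S_1)$ follows from (4.3) and Lemma 4.6. Assume $(\mathrm S_j)$ for some $j\ge1$. Take $n-1$ distinct points of $C$, at most $j-1$ of them outside $\psi(D)$. By $(\mathrm S_j)$ they span a flat $L$ of codimension two that contains no other point of $C$. Let $\theta:\mathbb R^n\setminus L\to\mathbb{RP}^1$ send a point to the hyperplane that it spans with $L$. To prove $(\mathrm S_{j+1})$, it suffices to show that $\theta$ is injective on $C\setminus L$.

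Put $\tau=\theta\circ\psi$ on $Y'=Y\setminus\psi^{-1}(L)$. This map is constant on no nonempty open set. By $(\mathrm S_j)$,
$$z\in D\cap Y',\quad y\in Y',\quad\tau(y)=\tau(z)\quad\Longrightarrow\quad\psi(y)=\psi(z).\tag{4.4}$$

*Claim.* If $\tau(y)=\tau(y')=t$ and $\psi(y)\ne\psi(y')$, then, in a local coordinate at $t$, one of $y,y'$ is a local maximum of $\tau$ and the other is a local minimum.

To see this, take small connected open neighborhoods $N,N'$ of $y,y'$ with disjoint images under $\psi$. Then $\tau(N)$ and $\tau(N')$ are intervals of positive length containing $t$. If they shared an open interval, some $z\in D\cap N$ would have $\tau(z)\in\tau(N')$, contrary to (4.4). So they lie on opposite sides of $t$, which proves the claim.

Now let $N\subset Y'$ be a connected open set so small that $\tau$ can be regarded as real-valued on it. Suppose that $y,y'\in N$ are as in the claim. Every point of $N$ at level $t$ has a different $\psi$-image from $y$ or from $y'$. So it is a local maximum or a local minimum, and not both. Then
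$$\{\tau<t\}\cup\{\text{local maxima at level }t\}\quad\text{and}\quad\{\tau>t\}\cup\{\text{local minima at level }t\}$$
split $N$ into two nonempty open sets, a contradiction.

Therefore $\tau$ determines $\psi$ on $N$, and $(\tau,\eta):N\to\mathbb R^d$ is injective. By invariance of domain, $\tau$ is an open map, so it has no local extrema. The claim now shows that $\theta$ is injective on $C\setminus L$. This completes the induction, and $(\mathrm S_{n+1})$ says that hyperplanes meet $C$ in at most $n$ points.

Since $\tau$ is open, $\theta$ is a homeomorphism from $C\setminus L$ onto an open subset of $\mathbb{RP}^1$. We can choose $L$ to miss any given point of $C$. So $C$ is a connected $1$-manifold, that is, a line or a circle. ∎

### 4.3 Cones over the Veronese surface

In this subsection $k=2$ and $\dim U=6$, so $d\ge2$. Indices $i$ are read modulo $3$. Fix distinct $x_1,x_2,x_3\in D$, let $D'=D\setminus\{x_1,x_2,x_3\}$, and put $u_i=f_{\{x_{i+1},x_{i+2}\}}$. Choose $g_i$ so that $u_{i+1},u_{i+2},g_i$ is a basis of $W(x_i)$. By (4.2), the six functions $u_i,g_i$ span $U$, so they form a basis.

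Let $w\in D'$. By Lemma 4.4, the functions $f_{\{x_i,w\}},u_{i+1},u_{i+2}$ are independent. So a nonzero multiple of $f_{\{x_i,w\}}$ has the form
$$h_i^w=g_i-a_i(w)u_{i+1}-b_i(w)u_{i+2}.$$
This function does not change sign on $M$, and its only zero in $D'$ is $w$. The three functions $h_i^w$ form a basis of $W(w)$.

For $w'\ne w$ in $D'$, the function $f_{\{w,w'\}}$ lies in $W(w)\cap W(w')$. Comparing coefficients of the $g_i$ shows that the three differences $h_i^w-h_i^{w'}$ are linearly dependent. Their determinant in the basis $u_1,u_2,u_3$ vanishes, which gives
$$\prod_{i=1}^3\bigl(a_i(w)-a_i(w')\bigr)+\prod_{i=1}^3\bigl(b_i(w)-b_i(w')\bigr)=0.\tag{4.5}$$
This holds for every admissible choice of the $g_i$. We first solve it locally.

Let $Y$ now denote the open subset of $M$ where all $u_i$ are positive. It contains $D'$. On $Y$ put $t_i=u_{i+1}/u_{i+2}$, so that $t_1t_2t_3=1$.

**Lemma 4.8.** *For a suitable choice of the $g_i$ there is a set $D_0\subset D'$ such that*
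$$2a_i(w)=1/\sqrt{t_i(w)},\qquad2b_i(w)=\sqrt{t_i(w)}\qquad(w\in D_0),$$
*and $\{(t_1(w),t_2(w)):w\in D_0\}$ is dense in a nonempty open subset of $\mathbb R^2$.*

*Proof.* *Step 1: three concave functions.* Put $y_i=g_i/u_{i+2}$ and $\ell_i^w(t)=a_i(w)t+b_i(w)$, so that $h_i^w/u_{i+2}=y_i-\ell_i^w(t_i)$. One of the eight sign patterns of $(h_1^w,h_2^w,h_3^w)$ occurs for all $w$ in a dense subset $D_0\subset D'$ of some nonempty open set $O\subset Y$. Changing the signs of some $g_i$, we may assume that $h_i^w\le0$ on $M$ for $w\in D_0$.

The function $G_i=\inf_{w\in D_0}\ell_i^w$ is concave. We have $y_i\le G_i(t_i)$ on $O$, with equality on $D_0$. So $G_i$ is finite on the convex hull of $t_i(O)$ and continuous in its interior. Remove from $O$ the nowhere dense level sets on which some $t_i$ is an endpoint of this interval. Then $y_i=G_i(t_i)$ on all of $O$. Whenever we shrink $O$, we replace $D_0$ by $D_0\cap O$.

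On $O$, the numbers $t_1,t_2$ now determine the values of the basis of $U$ up to a common factor. Extend this basis by $v_1,\dots,v_{d-2}$ to a basis of $\mathcal A$. The map
$$(t_1,t_2,v_1/u_1,\dots,v_{d-2}/u_1):O\to\mathbb R^d$$
is injective, hence open. Put $s_i=\log t_i$. After shrinking $O$, we may assume that $(s_1,s_2,s_3)$ maps $O$ onto an open disc $\Omega$ in the plane $s_1+s_2+s_3=0$. The image of $D_0$ is dense in $\Omega$.

*Step 2: a functional equation.* For distinct $w,w'\in D_0$, the function $\ell_i^w-\ell_i^{w'}$ is negative at $t_i(w)$ and positive at $t_i(w')$. Hence these two numbers differ, and the zero
$$m_i(w,w')=-\frac{b_i(w)-b_i(w')}{a_i(w)-a_i(w')}$$
lies strictly between them. Equation (4.5) says that $m_1m_2m_3=1$.

If $t_i(w_1)<t_i(w_2)<t_i(w_3)$, then the slopes $a_i$ decrease and $m_i(w_1,w_2)<m_i(w_2,w_3)$. Moreover, $m_i(w_1,w_3)$ is a weighted average of these two numbers. It follows that, for fixed $w'$, the number $m_i(w,w')$ increases with $t_i(w)$.

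Fix $w'$. We can therefore write $\log m_i(w,w')=\mu_i(s_i(w))$, where $\mu_i$ is a nondecreasing function on the interval $s_i(\Omega)$. The identity
$$\mu_1(s_1)+\mu_2(s_2)+\mu_3(s_3)=0$$
holds on a dense subset of $\Omega$. So it holds wherever the three terms are continuous, which is almost everywhere. Differentiate it, in the sense of distributions, along the lines $s_1=\text{const}$ and then along the lines $s_2=\text{const}$. This gives $\mu_3''=0$, and likewise $\mu_1''=\mu_2''=0$. Being monotone, the $\mu_i$ are affine everywhere, and by the identity they have a common slope $\kappa(w')$.

Letting $w$ tend to $w'$ gives $\mu_i(s_i(w'))=s_i(w')$. Thus
$$\log m_i(w,w')=\kappa(w')s_i(w)+(1-\kappa(w'))s_i(w').$$
Since $m_i$ is symmetric, $\kappa(w)+\kappa(w')=1$ for all distinct $w,w'\in D_0$. Hence $\kappa\equiv\frac12$, and $m_i(w,w')=r_i(w)r_i(w')$, where $r_i=\sqrt{t_i}$.

*Step 3: normalization.* The lines $\lambda_r(t)=\frac12(t/r+r)$ have the same crossing pattern: $\lambda_r$ and $\lambda_{r'}$ cross at $t=rr'$. Fix distinct $w',w''\in D_0$. There are then a constant $c\ne0$ and an affine function $\ell$ such that
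$$\ell_i^w=c\lambda_{r_i(w)}+\ell$$
for $w=w'$ and $w=w''$. For any other $w\in D_0$, the two sides agree at $r_i(w)r_i(w')$ and at $r_i(w)r_i(w'')$, so they are equal as well. Replace $g_i$ by $(g_i-u_{i+2}\ell(t_i))/c$. This is admissible, because $u_{i+2}\ell(t_i)$ is a linear combination of $u_{i+1}$ and $u_{i+2}$. Now $\ell_i^w=\lambda_{r_i(w)}$ for all $w\in D_0$. ∎

**Proposition 4.9.** *The manifold $M$ lies in a cone over the Veronese surface.*

*Proof.* Choose the $g_i$ as in Lemma 4.8. Then $g_i=\sqrt{u_{i+1}u_{i+2}}$ on $D_0$, because $h_i^w(w)=0$.

Let $w\in D'$ be arbitrary, and put $\alpha_i=2a_i(w)$ and $\beta_i=2b_i(w)$. By (4.5) with $w'\in D_0$, and by continuity,
$$\prod_i(1/r_i-\alpha_i)+\prod_i(r_i-\beta_i)=0$$
on a nonempty open subset of the surface $r_1r_2r_3=1$. The seven functions $1,r_i,1/r_i$ are linearly independent there. Expanding the products, we obtain
$$\alpha_i=\beta_{i+1}\beta_{i+2},\qquad\beta_i=\alpha_{i+1}\alpha_{i+2},\qquad\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3=2.$$
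Hence $\alpha_i\beta_i=\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3=1$. Write $\rho_i(w)=\beta_i$. Then $\rho_1\rho_2\rho_3=1$ and
$$-2\rho_i(w)h_i^w=u_{i+1}-2\rho_i(w)g_i+\rho_i(w)^2u_{i+2}.$$
On $D_0$ the right side is a square. So this function is nonnegative on $M$ and positive on $D'\setminus\{w\}$.

Fix $i$, and for $x\in Y$ put $R_x(\rho)=u_{i+1}(x)-2\rho g_i(x)+\rho^2u_{i+2}(x)$. We have shown that
$$R_w(\rho_i(w))=0,\qquad R_w(\rho_i(w'))>0\qquad\text{for distinct }w,w'\in D'.\tag{4.6}$$
Suppose that $R_x$ has two distinct real roots for some $x\in Y$. Then there is a number $\rho_0$ strictly between the roots of $R_w$ for all $w$ near $x$. Among three points of $D'$ near $x$, two have their values of $\rho_i$ on the same side of $\rho_0$. Name them $w,w'$ so that $\rho_i(w')$ lies between $\rho_i(w)$ and $\rho_0$. Then $R_w(\rho_i(w'))\le0$, contrary to (4.6).

So $\rho_i(w)$ is a double root of $R_w$ for each $w\in D'$. This gives $g_i=\rho_iu_{i+2}$ and $g_i^2=u_{i+1}u_{i+2}$ on $D'$, and hence $g_1g_2g_3=u_1u_2u_3>0$ there. These relations say that
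$$Q=\begin{pmatrix}u_1&g_3&g_2\\g_3&u_2&g_1\\g_2&g_1&u_3\end{pmatrix}$$
has the form $vv^T$ at each point of $D'$. By density, the same is true on $M$. In Definition 4.1, take $g=\operatorname{tr}Q$ together with the five entries other than $u_3$. ∎

### 4.4 Proof of the classification

*Proof of Theorem 4.2.* Necessity follows from Propositions 4.5, 4.7 and 4.9.

Conversely, let $M$ lie in a cone over $C\subset\mathbb R^n$ as in (a) or (b). In both cases $C$ is locally non-degenerate and $\dim C+p-n=d$. Also $C$ is weakly $k$-neighborly. For a curve this follows from Section 2.2 and Proposition 2.4. For the Veronese surface, use the function $X\mapsto a^TXa$, where $a\ne0$ is orthogonal to two given vectors $v,v'$.

If an affine function $c_0+\sum c_jX_j$ is nonnegative on $C$, then $c_0g+\sum c_ju_j$ is nonnegative on $M$. It vanishes above the zeros of the first function and at the zeros of $g$ on $M$. So $M$ is weakly $k$-neighborly.

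The zeros of $g$ on $M$ lie in a flat of dimension less than $d$, so they are nowhere dense. As in Section 4.2, a projective transformation maps the rest of $M$ injectively into the $d$-manifold $C\times\mathbb R^{p-n}$. The map is open by invariance of domain, so $M$ is locally non-degenerate. Proposition 2.4 finishes the proof. ∎

## 5 Exact counting

Let $e_j(S)$ be the number of $j$-facets of $S$.

**Definition 5.1.** A manifold $M\subset\mathbb R^p$ has the *exact count property* if, for each $n>p$, there is an open dense subset of $M^n$ that consists of configurations in general linear position and on which every $e_j$ is constant.

For $M=\varphi(\mathbb R^d)$, this is exact counting of facets for the set system induced by $\varphi$, as studied in [13]. There it is derived from neighborliness. We show that it cannot arise in any other way, using the classical fact that large point sets contain cyclic configurations.

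**Proposition 5.2.** *Let $p\ge2$. A manifold $M\subset\mathbb R^p$ has the exact count property if and only if it is locally non-degenerate and generally neighborly.*

*Proof.* For a neighborly set of $n$ points in general linear position in $\mathbb R^p$, the number $e_j$ depends only on $n$, $p$ and $j$ ([6], [18, Proposition 4.1]). This proves the "if" direction.

Conversely, let $G\subset M^{p+2}$ be the open dense set of Definition 5.1. Its existence shows that $M$ is locally non-degenerate. Consider a configuration in $G$ with Radon parts of sizes $a$ and $b$. Omitting two of its points leaves a $0$-facet exactly when those two lie in different Radon parts. Thus $e_0=ab$. Since $a+b=p+2$, the pair $\{a,b\}$ is constant on $G$.

For $n\ge p+2$, let $G_n\subset M^n$ consist of the configurations all of whose $(p+2)$-term subsequences lie in $G$. This set is open and dense. For large $n$, Ramsey's theorem finds in any member of $G_n$ a $(p+2)$-term subsequence to which (R2) applies. Hence $\min\{a,b\}=\lfloor p/2\rfloor+1$ throughout $G$. By (R1), the members of every $G_n$ are neighborly. Smaller generic configurations are affinely independent, so they are neighborly too. ∎

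**Theorem 5.3.** *A connected $d$-manifold $M\subset\mathbb R^p$ with $d\ge2$ has the exact count property if and only if $d=2$ and one of the following holds:*

1. *$p=3$, and $M$ is locally non-degenerate and lies on the boundary of its convex hull;*
2. *$p=2k+1\ge5$, and $M$ lies in a cone over a curve of order $2k$;*
3. *$p=5$, and $M$ lies in a cone over the Veronese surface.*

*Proof.* Put $k=\lfloor p/2\rfloor$. If $M$ has the exact count property, then Proposition 5.2 and Theorem 3.1 give $2k+1\ge p\ge2k+d-1$. So $d=2$ and $p=2k+1$. For these values, Theorem 3.1 and Proposition 5.2 show that the exact count property is equivalent to being generally $k$-neighborly. Apply Theorem 4.2, or the opening paragraph of Section 4 if $k=1$. ∎

In case 3 the vertex is empty, so $M$ is projectively equivalent to an open subset of the Veronese surface. Circles belong to case 1. The binary forms of even degree at least four treated in [13] belong to case 2. Conics form an isolated example.

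## 6 Neighborly embeddings

An embedding $\varphi:\mathbb R^d\to\mathbb R^p$ is *$k$-neighborly* if for every $k$-subset $S\subset\mathbb R^d$ there is $f\in\mathcal A$ such that $f\circ\varphi$ vanishes on $S$ and is positive elsewhere. Perles asked for the least such $p$, denoted $p(k,d)$.

**Theorem 6.1.** *For all $k,d\ge1$ there is a smooth $k$-neighborly embedding of $\mathbb R^d$ in $\mathbb R^{4kd}$. Hence $k(d+1)\le p(k,d)\le4kd$.*

The lower bound is from [9]. Like Kalai and Wigderson, we use sums of functions $\prod_c(h_i-c)^2$. They choose enough functions $h_i$ to make such a sum vanish only on $S$. We use just $2d$ functions, allow finitely many extra zeros, and remove these afterwards. The lemma that permits this is a finite version of the idea behind Kolmogorov's superposition theorem [10, 16].

**Lemma 6.2.** *For each $N\ge1$ there are polynomials $h_1,\dots,h_{2d}$ on $\mathbb R^d$ and a closed ball $B$ such that*

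1. *$(h_1,\dots,h_d)$ is a diffeomorphism from a neighborhood of $B$ onto its image;*
2. *for each $T\subset B$ with $|T|\le N$, every real function on $T$ has the form $\sum_i\alpha_i\circ h_i$ for some functions $\alpha_i:h_i(T)\to\mathbb R$.*

*Proof.* Let $\mathcal H$ be the space of $2d$-tuples of polynomials of degree at most $N$. Call a nonempty set $T$ of at most $N$ points *bad* for $h\in\mathcal H$ if, for every $i$, all nonempty fibers of $h_i|_T$ have at least two points.

Fix $t\le N$, and fix $2d$ partitions of $\{1,\dots,t\}$ into blocks of size at least two. Polynomials of degree at most $N$ take arbitrary values on distinct points $z_1,\dots,z_t$. So asking each $h_i$ to be constant on the blocks of the $i$th partition imposes at least $2d\cdot t/2=dt$ independent linear conditions on $h$. The semialgebraic set of pairs $(h,(z_1,\dots,z_t))$ that satisfy these conditions therefore has dimension at most $\dim\mathcal H$. Its projection to $\mathcal H$ has finite fibers outside a semialgebraic set of smaller dimension [4, Section 9.3].

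There are finitely many choices of $t$ and of the partitions. So a generic $h$ has only finitely many bad sets. For generic $h$, the Jacobian determinant of $(h_1,\dots,h_d)$ is also not identically zero. Fix such an $h$, and choose a small ball $B$ that satisfies property 1 and misses all bad sets.

Property 2 follows by induction on $|T|$. A nonempty $T\subset B$ with $|T|\le N$ is not bad, so there are $z\in T$ and $i$ with $h_i(z)\notin h_i(T\setminus\{z\})$. Represent the function on $T\setminus\{z\}$, and then choose $\alpha_i(h_i(z))$ to obtain the right value at $z$. ∎

*Proof of Theorem 6.1.* Apply Lemma 6.2 with $N=2kd+1$, and put
$$\varphi=\bigl(h_i^{\,j}\bigr)_{1\le i\le2d,\ 1\le j\le2k}:B\to\mathbb R^{4kd}.$$
By property 1, this is a smooth embedding of the interior of $B$, which is diffeomorphic to $\mathbb R^d$. Let $S$ be a set of $k$ interior points, and define
$$G=\sum_{i=1}^{2d}\ \prod_{c\in h_i(S)}(h_i-c)^2.$$
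The zero set of $G$ in $B$ is
$$Z=\{x\in B:h_i(x)\in h_i(S)\text{ for all }i\}.$$
At a point of $S$, the Hessian of $G$ is a combination, with positive coefficients, of the matrices $\nabla h_i\nabla h_i^T$. It is positive definite by property 1.

If $T\subset Z$ and $|T|\le N$, then comparing dimensions in property 2 gives
$$|T|\le\sum_i|h_i(T)|\le2kd<N.$$
So $Z$ has fewer than $N$ points. By property 2 there are functions $\alpha_i$ on $h_i(Z)=h_i(S)$ such that $\sum_i\alpha_i\circ h_i$ equals $0$ on $S$ and $1$ on $Z\setminus S$. By Hermite interpolation there are univariate polynomials $H_i$, of degree less than $2k$, with
$$H_i(c)=\alpha_i(c),\qquad H_i'(c)=0\qquad\text{for }c\in h_i(S).$$
The function $f=\sum_iH_i\circ h_i$ vanishes on $S$ together with its gradient, and it equals $1$ on $Z\setminus S$.

Near each point of $S$, the function $|f|$ is bounded by a constant multiple of $G$. Near each point of $Z\setminus S$ we have $f>0$. On the remaining compact part of $B$, the function $G$ is bounded below by a positive constant. So for large $\lambda$, the function $f+\lambda G$ vanishes on $S$ and is positive on $B\setminus S$. It is an affine function of $\varphi$, as required. ∎

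## 7 Conclusion and open questions

The value of $p_g(k,d)$ is now known, together with all connected extremal manifolds. For Perles' problem we have determined the order of growth, but not the constant.

The gap is smaller when $d$ is a power of two. Chisholm [5] proved that, for such $d$, a continuous map $\mathbb R^d\to\mathbb R^m$ that sends any $n$ distinct points to independent vectors has $m\ge d(n-\nu(n))+\nu(n)$. Here $\nu(n)$ is the number of ones in the binary expansion of $n$. If $\varphi$ is $k$-neighborly, then $(1,\varphi)$ is such a map with $n=2k+1$, by the sign argument of Lemma 4.4. So $p(k,d)\ge2kd-(d-1)\nu(k)$ for these $d$. Is $p(k,d)=(2+o(1))kd$ as $k,d\to\infty$?

A second question concerns exact counting. Proposition 5.2 uses the number of $0$-facets, while the best known examples are usually stated for halving facets. Does the conclusion of Theorem 5.3 still hold if only the number of halving facets is assumed to be constant?
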